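\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\newcommand{\midd}{\ \Big|\ }

\title{A short proof of the BK inequality for the KPZ line ensemble}
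\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganguly, Hegde and Zhang proved van den Berg--Kesten (BK) inequalities for the
continuum directed random polymer and the KPZ line ensemble. Their argument
rests on an inequality for the log-gamma polymer, which they derive from the
geometric RSK correspondence, an extended invariance identity, the explicit law
of the output arrays, and shift invariance. We give a proof that uses none of
these tools. A change of variables, defined by the one-step recursion of the
polymer, turns the relevant ratio of partition functions into an ordinary
partition function. The new weights are independent inverse-gamma variables
reweighted by a decreasing function, so Harris's inequality applies. We also
shorten the passage to the continuum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

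\subsection{Background on the BK inequality}
The inequality of van den Berg and Kesten \cite{BK85} bounds the probability that
two increasing events occur for disjoint reasons by the product of their
probabilities. The curves of a line ensemble in the Kardar--Parisi--Zhang (KPZ)
class record the weights of disjoint paths, which suggests a similar bound for
them. Ganguly and Hegde \cite{GH22} proved one for the parabolic Airy line
ensemble: whatever the top curve is conditioned to be, the law of the second
curve lies stochastically below the unconditioned law of the top curve.

\subsection{The inequality at positive temperature}
A polymer partition function depends on the whole environment, so the classical
inequality does not apply to it. Ganguly, Hegde and Zhang \cite{GHZ}
nevertheless obtained a version for the KPZ line ensemble, with a logarithmic
shift and a small error. It is an input to the upper tail results of
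\cite{GH22,GHZ23}.

Most of the work in \cite{GHZ} concerns the log-gamma polymer. The environment is
mapped to two discrete line ensembles by geometric RSK, and the invariance
identity of Noumi and Yamada \cite{NY04} is extended to this pair through
Desnanot--Jacobi identities for arbitrarily many disjoint paths. (Dauvergne and
Syed \cite{DS26} have since developed identities of this kind further.) The law
of the pair is then found from the Markov structure of \cite{COSZ} and the shift
invariance of \cite{Dau22}. In this paper all of that is replaced by a direct
computation with single-path partition functions.

\subsection{The continuum polymer and the KPZ line ensemble}
Fix $t>0$ and a space-time white noise $\xi$. Let $\cZ(x,y)$ be the value at
position $y$ and time $t$ of the solution of
\[
\partial_s u=\tfrac14\partial_y^2u+u\,\xi,\qquad u(\cdot,0)=\delta_x .
\]
This is the partition function of the continuum directed random polymer (CDRP).
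The partition function of two disjoint polymers is
\[
\cK(x_1,x_2;y_1,y_2)=\cZ(x_1,y_1)\cZ(x_2,y_2)-\cZ(x_1,y_2)\cZ(x_2,y_1).
\]
Almost surely $\cZ$ is continuous and positive, and $\cK/((x_2-x_1)(y_2-y_1))$
extends to a continuous positive function on $\R^4$
\cite[Theorems 1.3 and 1.4]{LW20}. Write $\cM(x,y)$ for the value of the
extension at $(x,x;y,y)$, and set
\begin{equation}\label{e.h}
\h_{t,1}(y)=\log\cZ(0,y)+\frac t{12},\qquad
\h_{t,2}(y)=\log\frac{\cM(0,y)}{\cZ(0,y)}+\frac t{12},\qquad
\hh_{t,j}(y)=\frac{\h_{t,j}(t^{2/3}y)}{t^{1/3}}.
\end{equation}
By \cite{Nic21}, $\h_{t,1}$ and $\h_{t,2}$ are the top two curves of the KPZ line
ensemble of \cite{CH16}, up to the substitution $(y,t)\mapsto(2y,2t)$ and
absolute additive constants.

\subsection{Main results}
A set of continuous functions is \emph{increasing} if it contains every
continuous function that lies above one of its members. The main theorem is the
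following. It is \cite[Theorem 1.3]{GHZ}, with the second curve normalized as in
the proof given there (see Remark~\ref{r.norm}).

\begin{theorem}\label{t.main}
There is an absolute constant $C$ with the following property. Let $t>0$,
$y\in\R$, $K\ge0$, and let $\A\subseteq\cC([y,y+K])$ be an increasing Borel set.
If $L\ge t^{-1/6}\vee1$ and $M\ge C(L+y^2)^{3/4}$, then
\[
\P\Bigl(\hh_{t,2}|_{[y,y+K]}-Ct^{-1/3}\log M\in\A\midd\hh_{t,1}(y)=L\Bigr)
\le\P\bigl(\hh_{t,1}|_{[y,y+K]}\in\A\bigr)+(K+1)t^{2/3}e^{-M^2}.
\]
One may condition on $\hh_{t,1}(y)\ge L$ instead, and in both cases one may use
$[y-K,y]$ in place of $[y,y+K]$.
\end{theorem}

Conditional laws given $\hh_{t,1}(y)=L$ are taken in the version that is monotone
in $L$ (Lemma~\ref{l.facts}(ii)). For an arbitrary version, read ``almost every
$L$''. The theorem follows from a bound with more general conditioning, the
counterpart of \cite[Theorem 1.4]{GHZ}.

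\begin{theorem}\label{t.general}
There is an absolute constant $C$ with the following property. Let $t,y,K,\A$ be
as above, let $R\ge0$ and $M\ge2$, and put
$\Delta=t^{-1/3}(C\log M+\log_+t^{-1})$. For almost every $f\in\cC([y-R,y])$,
\[
\P\Bigl(\hh_{t,2}|_{[y,y+K]}-\Delta\in\A\midd\hh_{t,1}|_{[y-R,y]}=f\Bigr)
\le\P\bigl(\hh_{t,1}|_{[y,y+K]}\in\A\bigr)
+\frac{(K+1)t^{2/3}e^{-M^4}}{\P(\hh_{t,1}|_{[y-R,y]}\ge f)}.
\]
The same bound holds given $\hh_{t,1}|_{[y-R,y]}\ge f$, for every upper
semicontinuous $f$ with values in $\R\cup\{-\infty\}$. Both statements remain
true when the two intervals are reflected about $y$.
\end{theorem}

Here ``almost every'' refers to the law of $\hh_{t,1}|_{[y-R,y]}$, which is
equivalent to that of a rate two Brownian motion with a Gaussian starting point.
Behind both theorems is an inequality with no shift and no error, which contains
\cite[Theorem 1.5]{GHZ}.

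\begin{theorem}\label{t.cdrp}
Let $x_1<x_2$, $y_1\in\R$, $K>0$, and let $\A\subseteq\cC([y_1,y_1+K])$ be an
increasing Borel set. Almost surely,
\[
\P\biggl(\frac{\cK(x_1,x_2;y_1,\cdot)}{\cZ(x_1,y_1)}\Big|_{[y_1,y_1+K]}\in\A
\ \bigg|\ \cZ(x_1,\cdot)|_{(-\infty,y_1]}\biggr)
\le\P\bigl(\cZ(x_2,\cdot)|_{[y_1,y_1+K]}\in\A\bigr).
\]
The mirror image of this statement holds as well.
\end{theorem}

\begin{remark}[Normalization]\label{r.norm}
In \cite{GHZ} the second curve is defined through a quantity $\cZ_2$, which
appears there with two normalizations. It enters the proof through
\cite[Lemma 3.6]{GHZ}, which is \eqref{e.toda} below with $\cZ_2=\cM$. We follow
this choice. Up to an absolute constant, it is also the one under which $\h_t$
has the Gibbs property of the KPZ line ensemble.

The chaos series \cite[(1.4)]{GHZ} instead equals $\frac t2\cM$. If it is used in
\eqref{e.h}, the second curve moves by $\log(t/2)$, and our proof gives
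Theorems~\ref{t.main} and \ref{t.general} with the shift
$t^{-1/3}(C\log M+\log_+t)$. The term $\log_+t$ can be absorbed when $t$ is at
most a fixed power of $M$. We do not claim that it can be dropped for larger $t$.
It arises in the argument of \cite{GHZ} too, once the factor $2/t$ is inserted in
their Lemma 3.6.

Finally, \cite[Theorem 1.4]{GHZ} is stated for all $M>0$, but some lower bound on
$M$ is needed. To see this, take $K=R=0$, $f=-\infty$ and $t$ small, and let
$M\to0$.
\end{remark}

\subsection{Ideas of proofs}
The ratio in Theorem~\ref{t.cdrp} is a Schur complement: a partition function
minus a correction. On a lattice rectangle, we describe the environment by its
\emph{dual weights} together with the partition functions from the origin to the
top and right sides. In these coordinates the Schur complement does not depend on
the values along the top side. We may therefore send those values to infinity.
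The correction then vanishes, and what remains is an ordinary partition function
in a new environment. The change of variables is a composition of triangular
maps, so the law of the new environment can be read off directly.

Several ingredients come from earlier work. Dual weights appear in the Burke
property of the log-gamma polymer \cite{Sep12,GRSY15}. Lemma~\ref{l.darboux} is a
lattice form of the classical Darboux transformation, which O'Connell and Warren
\cite{OW16} applied to the heat equation with a smooth potential. Following
$\prod X_v$ and $\sum 1/X_v$ through a volume-preserving map is the method that
O'Connell, Sepp\"al\"ainen and Zygouras \cite{OSZ14} used for geometric RSK. The
overall plan is that of \cite{GHZ}: find a decreasing reweighting in the
log-gamma model, take the continuum limit with separated endpoints, merge the
endpoints, and use monotonicity in the conditioning. Our contribution is the
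change of variables in Proposition~\ref{p.change}, along with shorter versions of
the later steps.

\subsection{Organization of paper}
Section~\ref{s.discrete} proves the log-gamma inequality, quoting only Harris's
inequality. Section~\ref{s.inputs} states the known facts about the continuum
objects that we need. Section~\ref{s.limit} proves the three theorems.

\subsection*{Notation}
We write $\ii{a,b}=[a,b]\cap\Z$ and $\log_+=\max(\log,0)$. The constants $C,c>0$
are absolute and may change from line to line.

\section{BK for the log-gamma polymer}\label{s.discrete}

\subsection{The log-gamma polymer model}
Given positive weights $X=(X_v)$ on a rectangle of $\Z^2$, let $T_X(u,v)$ be the
sum of $\prod_{w\in\gamma}X_w$ over the up-right paths $\gamma$ from $u$ to $v$.
Both endpoints are included, and an empty sum is zero. In the log-gamma polymer
\cite{Sep12} with parameter $\theta>0$, the weights are independent with the
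inverse-gamma law $\Gamma(\theta)^{-1}x^{-\theta}e^{-1/x}\,\mathrm dx/x$.

Let $o=(0,0)$ and $Z(v)=T_X(o,v)$. Fix $m,n\ge1$ and write $f(i)=Z(i,n)$ for
$i\in\ii{0,m}$. For $a\in\ii{1,m}$, define the Schur complement
\[
S_a(v)=T_X((a,0),v)-\frac{T_X((a,0),(m,n))}{Z(m,n)}\,Z(v).
\]

\begin{theorem}\label{t.discrete}
Let $m'\ge m$. In the log-gamma polymer, the conditional law given $f$ of the
array $S_a(b,n)$, $a\in\ii{1,m}$, $b\in\ii{m,m'}$, is stochastically dominated by
the unconditioned law of the array $T_X((a,0),(b,n))$.
\end{theorem}

\subsection{A change of variables}
This subsection is deterministic. Let
\[
V=\ii{0,m}\times\ii{0,n},\qquad V'=\ii{0,m}\times\ii{0,n-1},\qquad
Q=\ii{0,m-1}\times\ii{0,n-1}.
\]
Thus $Q+e_1$ is $V'$ without its leftmost column. For a vertex $w$, write
$w^+=w+e_1+e_2$. The weights are recovered from $Z$ by
\begin{equation}\label{e.forward}
\frac1{X_v}=\frac{Z(v-e_1)+Z(v-e_2)+\one_{v=o}}{Z(v)},\qquad v\in V.
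\end{equation}
Define the dual weights $Y$ by
\begin{equation}\label{e.backward}
\frac1{Z(w)}=Y_w\Bigl(\frac1{Z(w+e_1)}+\frac1{Z(w+e_2)}\Bigr),\qquad w\in Q.
\end{equation}
This linear recursion for $1/Z$ determines $Z$ from $Y$ and the values of $Z$ on
the top and right sides of $V$. Let $Z'$ solve \eqref{e.backward} with the same
$Y$ and with the boundary values
\[
Z'(m,j)=Z(m,j)\quad(0\le j<n),\qquad Z'(i,n)=\infty\quad(0\le i\le m).
\]
Then $Z'$ is positive and finite on $V'$. Define weights $X'$ on $V'$ from $Z'$
by \eqref{e.forward}, so that $Z'=T_{X'}(o,\cdot)$ on $V'$.

\begin{proposition}\label{p.change}
The map $X\mapsto(X',f)$ is a bijection from $(0,\infty)^V$ to
$(0,\infty)^{V'}\times(0,\infty)^{m+1}$ that preserves the measure
$\prod\mathrm dx/x$. It satisfies
\begin{align}
S_a(m,j)&=T_{X'}((a,0),(m,j)),\qquad a\in\ii{1,m},\ j\in\ii{0,n-1},
\label{e.schur}\\
\prod_{v\in V}X_v&=f(m)\prod_{v\in Q+e_1}X'_v,\label{e.prod}\\
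\sum_{v\in V}\frac1{X_v}&=\sum_{v\in V'}\frac1{X'_v}+\Phi_f(X'),\label{e.sum}
\end{align}
where $\Phi_f$ is the positive increasing function
\[
\Phi_f(X')=\sum_{i=0}^{m-1}\frac{T_{X'}((1,0),(i+1,n-1))}{f(i)}
+\frac{T_{X'}(o,(m,n-1))}{f(m)}+\sum_{i=0}^{m-1}\frac{f(i)}{f(i+1)}.
\]
\end{proposition}

The two environments are linked by the following identity.

\begin{lemma}\label{l.darboux}
Fix $a\in\ii{1,m}$. Let $r=T_X((a,0),\cdot)/Z$ on $V$. Let
$r'=T_{X'}((a,0),\cdot)/Z'$ on $V'$, and $r'=0$ on the top row of $V$. Then for
$v\in Q+e_1$,
\[
Z(v)\bigl(r(v)-r(v+e_2)\bigr)=T_Y((a-1,0),v-e_1)
=Z'(v)\bigl(r'(v)-r'(v+e_2)\bigr).
\]
\end{lemma}

\begin{proof}
Let $w\in Q$. Splitting paths by their last step shows that $r(w^+)$ is the
average of $r(w+e_1)$ and $r(w+e_2)$ with weights proportional to $Z(w+e_1)$ and
$Z(w+e_2)$. So there is a number $W(w)$ with
\begin{equation}\label{e.flow}
r(w+e_1)-r(w^+)=\frac{W(w)}{Z(w+e_1)},\qquad
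r(w^+)-r(w+e_2)=\frac{W(w)}{Z(w+e_2)}.
\end{equation}
On the axes, $r(0,j)=0$ and $r(i,0)=\one_{i\ge a}/Z(a-1,0)$. Hence the first
equation extends to $w=(-1,j)$ with $W(-1,j)=0$, and the second extends to
$w=(i,-1)$ with $W(i,-1)=\one_{i=a-1}$.

For $w\in Q$, compute $r(w+e_1)-r(w+e_2)$ in two ways, passing through $w^+$ and
through $w$. By \eqref{e.flow} and \eqref{e.backward},
\[
\frac{W(w)}{Y_wZ(w)}=\frac{W(w-e_2)+W(w-e_1)}{Z(w)}.
\]
These are the recursion and boundary values that determine $T_Y((a-1,0),\cdot)$
on $Q$. The first equation of \eqref{e.flow} now gives the first claim.

The same argument applies to $r'$ and $Z'$, which has the same $Y$. The only
change is in \eqref{e.flow} for $w$ in row $n-1$. There the first equation
defines $W(w)$, and the second reads $0=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.change}]
\emph{The measure.} The map is the composition
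\[
X\ \longmapsto\ Z\ \longmapsto\ \bigl(Y,(Z(m,j))_{j<n},f\bigr)
\ \longmapsto\ (Z'|_{V'},f)\ \longmapsto\ (X',f).
\]
By \eqref{e.forward}, $\log X_v-\log Z(v)$ depends only on $Z(v-e_1)$ and
$Z(v-e_2)$. By \eqref{e.backward}, $\log Y_w+\log Z(w)$ depends only on
$Z(w+e_1)$ and $Z(w+e_2)$. The same holds for $X'$ and $Z'$. In logarithmic
coordinates, each arrow is thus a triangular bijection whose Jacobian matrix has
diagonal entries $\pm1$.

\emph{Proof of \eqref{e.schur}.} Since $Z=Z'$ at $(m,j)$ for $j<n$,
Lemma~\ref{l.darboux} shows that $r$ and $r'$ have the same increments along
column $m$. As $r'(m,n)=0$, we get $r'(m,j)=r(m,j)-r(m,n)$. Multiply by $Z(m,j)$.

\emph{Proof of \eqref{e.prod}.} By \eqref{e.forward} and \eqref{e.backward},
\[
\prod_{w\in Q}\frac{X_{w^+}}{Y_w}
=\prod_{w\in Q}\frac{Z(w)Z(w^+)}{Z(w+e_1)Z(w+e_2)}
=\frac{Z(o)Z(m,n)}{Z(m,0)Z(0,n)}.
\]
The weights on the two axes have product $Z(m,0)Z(0,n)/Z(o)$, so
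$\prod_VX=Z(m,n)\prod_QY$. The same formula on $V'$ says that $\prod_{V'}X'$ is
$Z'(m,n-1)$ times the product of $Y$ over the rows below $n-1$. The product of
$Y$ over row $n-1$ is $Z'(m,n-1)/Z'(0,n-1)$, by \eqref{e.backward} for $Z'$.
Hence $\prod_{V'}X'=Z'(0,n-1)\prod_QY$. Since $Z'(0,n-1)$ is the product of $X'$
over column $0$, we obtain $\prod_{Q+e_1}X'=\prod_QY$, and \eqref{e.prod}
follows.

\emph{Proof of \eqref{e.sum}.} By \eqref{e.forward}, $\sum_V1/X_v$ equals
$1/Z(o)$ plus the sum of $Z(u)/Z(v)$ over the up-right edges $u\to v$ of $V$.
Likewise for $X'$ and $Z'$ on $V'$. In both sums, the edges leaving a vertex
$u\in Q$ contribute $1/Y_u$, by \eqref{e.backward}. The edges of $V'$ in column
$m$ also contribute equally to both. Therefore
\[
\sum_{V}\frac1{X_v}-\sum_{V'}\frac1{X'_v}
=\Bigl(\frac1{Z(o)}-\frac1{Z'(o)}\Bigr)+\frac{Z'(m,n-1)}{f(m)}
+\sum_{i=0}^{m-1}\frac{f(i)}{f(i+1)}.
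\]
The function $1/Z-1/Z'$ solves the linear recursion \eqref{e.backward}, with
boundary values $1/f(i)$ at $(i,n)$ and $0$ at $(m,j)$ for $j<n$. Iterating the
recursion gives
\[
\frac1{Z(o)}-\frac1{Z'(o)}=\sum_{i=0}^{m-1}\frac{T_Y(o,(i,n-1))}{f(i)}.
\]
Finally, $T_Y(o,(i,n-1))=T_{X'}((1,0),(i+1,n-1))$ by Lemma~\ref{l.darboux} with
$a=1$ and $v=(i+1,n-1)$.
\end{proof}

\subsection{Proof of the log-gamma inequality}

\begin{proof}[Proof of Theorem~\ref{t.discrete}]
With respect to $\prod\mathrm dx/x$, the density of $X|_V$ is proportional to
$(\prod_VX_v)^{-\theta}\exp(-\sum_V1/X_v)$. By Proposition~\ref{p.change}, the
density of $(X',f)$ is proportional to
\[
f(m)^{-\theta}\,e^{-\Phi_f(X')}\prod_{v\in Q+e_1}(X'_v)^{-\theta}
\prod_{v\in V'}e^{-1/X'_v}.
\]
Condition on $f$ and on column $0$ of $X'$. Consider the weights $X'$ on $Q+e_1$
together with the weights $X$ on $\ii{m+1,m'}\times\ii{0,n}$, the latter being
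independent of $X|_V$. Their conditional law is the product inverse-gamma law,
reweighted by the bounded decreasing function $e^{-\Phi_f}$. Under a product
measure, an increasing and a decreasing function have nonpositive covariance
(Harris's inequality \cite{Har60}). So this conditional law is stochastically
dominated by the product inverse-gamma law.

We have $S_a(m,n)=0$. For $b>m$, split paths at the edge by which they leave
column $m$ and use \eqref{e.schur}:
\[
S_a(b,n)=\sum_{j=0}^{n-1}T_{X'}((a,0),(m,j))\,T_X((m+1,j),(b,n)).
\]
The right side is increasing in the weights just considered. With $X$ in place of
$X'$, it is the total weight of the paths from $(a,0)$ to $(b,n)$ that avoid
$(m,n)$, which is at most $T_X((a,0),(b,n))$. Averaging over column $0$ of $X'$
finishes the proof.
\end{proof}

\section{Inputs for the continuum objects}\label{s.inputs}

The first three lemmas of this section are quoted from the literature. All three
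are also inputs to \cite{GHZ}, and none relies on a BK inequality.

\subsection{Symmetries and the scaling limit}

\begin{lemma}[{\cite[Theorem 3.1]{AKQb}, \cite[Proposition 2.3]{AJRS}}]
\label{l.sym}
The law of the field $e^{(x-y)^2/t}\cZ(x,y)$ is invariant under translations of
$\R^2$, under $(x,y)\mapsto(y,x)$, and under $(x,y)\mapsto(-x,-y)$.
\end{lemma}

A translation thus changes $\cZ$, in law, by a deterministic factor of the form
$\alpha(x)\beta(y)$. Such factors come out of the determinant $\cK$. It follows
that the pair
\[
G_1(x,y)=\log\cZ(x,y)+\frac{(x-y)^2}t,\qquad
G_2(x,y)=\log\frac{\cM(x,y)}{\cZ(x,y)}+\frac{(x-y)^2}t
\]
has the same invariances, jointly.

For the log-gamma polymer with parameter $\theta$, put
$n=\lfloor\theta^2t/4\rfloor$ and
\begin{equation}\label{e.scaled}
\cZ^\theta(x,y)=\theta\Bigl(\frac{\theta-1}2\Bigr)^{2n+1+\lfloor\theta y\rfloor
-\lfloor\theta x\rfloor}\,
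T_X\bigl((\lfloor\theta x\rfloor,0),(n+\lfloor\theta y\rfloor,n)\bigr).
\end{equation}

\begin{lemma}\label{l.conv}
As $\theta\to\infty$, the finite-dimensional distributions of $\cZ^\theta$
converge to those of $\cZ$.
\end{lemma}

This is the intermediate disorder limit of \cite[Theorem 2.7]{AKQa}; for
inverse-gamma weights see \cite[Proposition 5.10]{Wu19} and
\cite[Section 3.1]{BLD}. The particular law of the weights plays no role in it.
Indeed, $\cZ^\theta$ is a multilinear polynomial, with the random walk kernels of
\cite{AKQa}, in the variables $(\theta-1)X_v-1$. These have mean zero, variance
$1/(\theta-2)$ and fourth moment $O(\theta^{-2})$, so
\cite[Theorem 2.3]{CSZ17} applies.

\subsection{Line ensemble facts}

\begin{lemma}\label{l.facts}
The following hold for every $t>0$.
\begin{enumerate}
\item[(i)] \emph{(Gibbs property, \cite[Theorem 2.15 and Lemma 2.6]{CH16}.)}
Given its values at the ends of an interval, the law of $\hh_{t,1}$ on that
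interval is equivalent to, and stochastically dominates, the law of the rate two
Brownian bridge between those values.
\item[(ii)] \emph{(Monotonicity in conditioning,
\cite[Assumption (iii), verified in Theorem 2.7]{GH22}.)} For finite
$U\subset\R$, the conditional law of $(\hh_{t,1},\hh_{t,2})$ given
$\hh_{t,1}|_U=f$ is stochastically increasing in $f\in\R^U$.
\item[(iii)] \emph{(Increments, \cite[Theorem 2.8(i)]{Wu24}.)} For
$j\in\{1,2\}$, $p\ge1$ and $y,y'\in\R$, the increment $G_j(0,y)-G_j(0,y')$ has
$L^p$ norm at most $C\sqrt{p\,|y-y'|}$.
\end{enumerate}
\end{lemma}

The bound in \cite{Wu24} is for centered increments. The increments in (iii) are
centered by stationarity. We also need a crude tail bound, obtained by resampling
as in \cite{GH22,GHZ}.

\begin{lemma}\label{l.tail}
For all $t>0$ and $\ell\ge1$, we have $\P(\hh_{t,1}(0)\ge\ell)\ge e^{-C\ell^2}$.
\end{lemma}

\begin{proof}
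The variable $\hh_{t,1}(0)$ is continuous in $t$ and converges in law as
$t\to\infty$ \cite{ACQ11}. As $t\to0$, the chaos expansion gives
$\sqrt{\pi t}\,\cZ(0,0)\to1$ in $L^2$, so $\P(\hh_{t,1}(0)\ge0)\to1$. By
Lemma~\ref{l.sym}, $\hh_{t,1}(\pm1)$ has the law of $\hh_{t,1}(0)-1$. Hence there
is $C_0$ such that, for every $t$, both $\hh_{t,1}(\pm1)$ exceed $-C_0$ with
probability at least $1/2$. Lemma~\ref{l.facts}(i) on $[-1,1]$ gives
$\P(\hh_{t,1}(0)\ge\ell)\ge\frac12\P(\mathcal N\ge\ell+C_0)$, where $\mathcal N$
is standard normal.
\end{proof}

\section{From the log-gamma polymer to the KPZ line ensemble}\label{s.limit}

Throughout this section we write
\[
\cS(x,y)=\frac{\cK(0,x;0,y)}{\cZ(0,0)}
=\cZ(x,y)-\frac{\cZ(x,0)\cZ(0,y)}{\cZ(0,0)}.
\]

\subsection{Proof of the BK inequality for the CDRP}
We write conditional domination as an inequality between unconditioned
expectations, which passes directly to the limit.

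\begin{proof}[Proof of Theorem~\ref{t.cdrp}]
By Lemma~\ref{l.sym} it suffices to prove the displayed statement with
$x_1=y_1=0$ and $x_2=x>0$. Let $F$ be a bounded continuous increasing function of
the values at finitely many points of $[0,K]$. Let $H\ge0$ be a bounded
continuous function of the values at finitely many points of $(-\infty,0]$. We
claim that
\begin{equation}\label{e.test}
\E\bigl[F(\cS(x,\cdot))\,H(\cZ(0,\cdot))\bigr]
\le\E\bigl[F(\cZ(x,\cdot))\bigr]\,\E\bigl[H(\cZ(0,\cdot))\bigr].
\end{equation}
The prefactor in \eqref{e.scaled} has the form $\alpha(x)\beta(y)$, so it
multiplies the Schur complement and the partition function alike. For large
$\theta$, Theorem~\ref{t.discrete} with $m=n$ and $a=\lfloor\theta x\rfloor$
therefore gives \eqref{e.test} with $\cZ^\theta$ in place of $\cZ$ throughout.
Since $\cZ(0,0)>0$, Lemma~\ref{l.conv} gives \eqref{e.test} itself.

By approximation in $L^1$, we may replace $H$ by the indicator of any event $\B$
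determined by $\cZ(0,\cdot)|_{(-\infty,0]}$. Suppose $\P(\B)>0$. Then the law of
$\cS(x,\cdot)$ given $\B$ and the law of $\cZ(x,\cdot)$, both on $\cC([0,K])$,
have stochastically ordered finite-dimensional marginals. By Strassen's theorem
\cite{Str65}, they can be coupled so as to be ordered on any given finite set.
Let the finite sets increase to a dense set. The couplings are tight, as their
marginals are fixed, and any limit point is ordered on all of $[0,K]$. Thus
$\P(\cS(x,\cdot)\in\A\mid\B)\le\P(\cZ(x,\cdot)\in\A)$ for every such $\B$, as
required.
\end{proof}

\subsection{Proof of the BK inequality for the KPZ line ensemble}
It remains to bound the second curve by $\cS$.

\begin{lemma}\label{l.merge}
Let $0<\eps\le1\wedge\sqrt t$ and $\ell\ge0$. Outside an event of probability at
most $C(1+\ell/\eps)e^{-c/\eps}$,
\[
\frac{\cM(0,z)}{\cZ(0,z)}\le e^5\eps^{-2}\,\cS(\eps,z+\eps)
\qquad\text{for all }z\in[0,\ell].
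\]
\end{lemma}

\begin{proof}
For a rectangle $J=[x_1,x_2]\times[y_1,y_2]$, let
\[
D(J)=\log\frac{\cZ(x_1,y_1)\cZ(x_2,y_2)}{\cZ(x_1,y_2)\cZ(x_2,y_1)}
=\log\Bigl(1+\frac{\cK(x_1,x_2;y_1,y_2)}{\cZ(x_1,y_2)\cZ(x_2,y_1)}\Bigr).
\]
The first expression is additive under subdivision of $J$. The second shows that
$D(J)/|J|$ tends to $\cM/\cZ^2$, locally uniformly, as $J$ shrinks to a point.
This gives the identity of Lun and Warren \cite{LW16},
\begin{equation}\label{e.toda}
D(J)=\iint_J\frac{\cM}{\cZ^2}=\iint_Je^{G_2-G_1}.
\end{equation}
In particular $D$ is monotone under inclusion. For $z\ge0$, let
$J_z=[0,\eps]\times[z,z+\eps]$. Since $1-e^{-d}\ge d/(1+d)$ for $d\ge0$,
\begin{equation}\label{e.lower}
\cS(\eps,z+\eps)=\cZ(\eps,z+\eps)\bigl(1-e^{-D([0,\eps]\times[0,z+\eps])}\bigr)
\ge\cZ(\eps,z+\eps)\,\frac{D(J_z)}{1+D(J_z)}.
\end{equation}

By the symmetries of $G_j$, Lemma~\ref{l.facts}(iii) applies on every horizontal
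and vertical line. Hence $\|G_j(u)-G_j(v)\|_{L^p}\le C\sqrt{p\,|u-v|}$ for all
$u,v\in\R^2$ and $p\ge1$. By Dudley's chaining bound \cite[Theorem 8.1.6]{Ver18},
the oscillation of $G_j$ on an $\eps\times2\eps$ rectangle exceeds
$C(1+\lambda)\sqrt\eps$ with probability at most $2e^{-\lambda^2}$, for every
$\lambda\ge0$. It therefore exceeds $1$ with probability at most $Ce^{-c/\eps}$.
Take a union bound over the rectangles $[0,\eps]\times[k\eps,(k+2)\eps]$ with
$k\in\ii{0,\ell/\eps}$. Outside an event of the stated probability, $G_1$ and
$G_2$ then oscillate by at most $1$ on every $J_z$ with $z\in[0,\ell]$. In that
case
\[
\cZ(\eps,z+\eps)\ge e^{-1}\cZ(0,z),\qquad
e^{-2}\eps^2\,\frac{\cM(0,z)}{\cZ(0,z)^2}\le D(J_z)\le2+\frac{2\eps^2}t\le4 .
\]
The lower bound on $D(J_z)$ comes from \eqref{e.toda} and the upper bound from
the definition of $D$. Insert these in \eqref{e.lower} and note that $5e^3<e^5$.
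\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
In law, a translation adds the same affine function to both curves, and
reflection about $0$ preserves them. So it suffices to treat $y=0$ and the
intervals $[0,K]$ and $[-R,0]$.

Apply Lemma~\ref{l.merge} with $\ell=Kt^{2/3}$ and
$\eps=\delta M^{-4}(1\wedge\sqrt t)$, where $\delta$ is a small absolute
constant. Since $\eps^2\le t^{2/3}$, the exceptional event has probability at
most
\[
C(K+1)t^{2/3}\eps^{-2}e^{-c/\eps}\le(K+1)t^{2/3}e^{-\delta/\eps}
\le(K+1)t^{2/3}e^{-M^4}.
\]
Since $M\ge2$, we have $5+2\log\eps^{-1}\le t^{1/3}\Delta$ once the constant in
$\Delta$ is large enough. So, off the exceptional event,
\begin{equation}\label{e.compare}
\hh_{t,2}(z)-\Delta\le t^{-1/3}\Bigl(\log\cS(\eps,\eps+t^{2/3}z)+\frac t{12}\Bigr)
\qquad\text{for all }z\in[0,K].
\end{equation}

Let $\mathsf E=\{\hh_{t,2}|_{[0,K]}-\Delta\in\A\}$ and
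$\B=\{\hh_{t,1}|_{[-R,0]}\ge f\}$, with $f$ upper semicontinuous. As $f$ is
bounded above, $\P(\B)>0$ by Lemma~\ref{l.facts}(i). By Theorem~\ref{t.cdrp}, the
right side of \eqref{e.compare}, given $\B$, is stochastically dominated by the
unconditioned process obtained on replacing $\cS$ by $\cZ$. That process has the
law of $\hh_{t,1}$, by Lemma~\ref{l.sym}. Since $\A$ is increasing,
\begin{equation}\label{e.geq}
\P(\mathsf E\mid\B)\le\P\bigl(\hh_{t,1}|_{[0,K]}\in\A\bigr)
+\frac{(K+1)t^{2/3}e^{-M^4}}{\P(\B)}.
\end{equation}

For the conditioning on equality, take finite sets $U_k$ increasing to a dense
subset of $[-R,0]$. By Lemma~\ref{l.facts}(ii), for continuous $f$,
\[
\P\bigl(\mathsf E\mid\hh_{t,1}=f\text{ on }U_k\bigr)
\le\P\bigl(\mathsf E\mid\hh_{t,1}\ge f\text{ on }U_k\bigr).
\]
As $k\to\infty$ the right side tends to $\P(\mathsf E\mid\B)$. By martingale
convergence, the left side tends to $\P(\mathsf E\mid\hh_{t,1}|_{[-R,0]}=f)$ for
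almost every $f$. Now use \eqref{e.geq}. When $R=0$ no limit is needed, and the
bound holds for every value of $f(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Apply Theorem~\ref{t.general} with $R=0$ and $f(y)=L$. The hypotheses give
$M\ge t^{-1/8}$, so $\log_+t^{-1}\le8\log M$ and $\Delta\le Ct^{-1/3}\log M$.
They also give $1\le L+y^2\le M^{4/3}$. By Lemmas~\ref{l.sym} and \ref{l.tail},
\[
\P\bigl(\hh_{t,1}(y)\ge L\bigr)=\P\bigl(\hh_{t,1}(0)\ge L+y^2\bigr)
\ge\exp(-C_1M^{8/3})
\]
for an absolute constant $C_1$. Finally, $M$ is at least the constant $C$ of the
theorem. If that constant is large enough, then $M^4-C_1M^{8/3}\ge M^2$, which
gives the stated error term.
\end{proof}

\end{document}
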